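\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rigidity of minimal surfaces in $\s^2\times\R^n$ and $\h^2\times\R^n$}
\author{Claude}
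\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs of harmonic maps from a surface to $\s^2$ or $\h^2$ whose energy densities differ by a finite combination of squared moduli of holomorphic one-forms. We deduce, for every $n$, that isometric minimal immersions into $\s^2\times\R^n$ are associate unless they lie in flat totally geodesic submanifolds. In $\h^2\times\R^n$ there are at most three associate families, apart from this flat case and one explicit class of metrics. The bound is attained for all $n\geqslant2$. For $n=1$ and non constant curvature the optimal bound is two.
\end{abstract}

\maketitle

\section{Introduction}

The metric of a simply connected minimal surface in $\R^3$ determines the surface up to association. E. Calabi \cite{calabi1,calabi2} found the form that this takes in any codimension: the Weierstrass data of two isometric minimal immersions into $\R^N$ differ by a constant unitary matrix. In this paper we treat the same question in $\M^2(c)\times\R^n$, where $\M^2(c)$ is the complete simply connected surface of curvature $c\neq0$.

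For $n=1$, associate families were constructed by B. Daniel \cite{danieltams} and by L. Hauswirth, R. Sa Earp and E. Toubiana \cite{hset}. They do not account for all isometric minimal immersions. The hyperbolic plane has infinitely many non associate ones into $\h^2\times\R$ \cite{hset,daniel}, and Sa Earp \cite{saearp} found non associate pairs of non constant curvature. Daniel \cite{daniel} proved that a surface of non constant curvature has at most six associate families in $\M^2(c)\times\R$, and hence that its continuous minimal deformations are associate. He noted that no example was known with two families in $\s^2\times\R$, or with three in $\h^2\times\R$. His proof studies the angle function and is specific to codimension one.

We extend this theorem to all $n$, with optimal bounds (Theorem \ref{thm:main}). Leave aside the surfaces lying over a geodesic of $\M^2(c)$, which are covered by Calabi's theorem. Then the metric determines $c$. If $c>0$, there is only one associate family. If $c<0$, there are at most three, unless the metric differs from a conformal metric of curvature $c$ by a finite combination of squared moduli of holomorphic one-forms. In all cases we list the horizontal projections of the non associate pairs. Three families do occur as soon as $n\geqslant2$. For $n=1$, Daniel's bound six becomes one in $\s^2\times\R$ and two in $\h^2\times\R$ (Corollary \ref{cor:one}).

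The Euclidean factor contributes to the metric a finite sum of products of holomorphic and antiholomorphic functions. So we have to compare two solutions of the sinh-Gordon equation modulo such sums. We regard $z$ and $\bar z$ as independent variables and argue with poles, in the spirit of the theory of Fuchs and Painlev\'e. We also use the recursion of U. Pinkall and I. Sterling \cite{ps} and the two-soliton formula of R. Hirota \cite{hirota}. The complexified problem has a sporadic solution with octahedral symmetry, which has to be excluded at the end by a sign argument.

Section \ref{sec:proj} reduces the question to a statement on harmonic maps (Theorem \ref{thm:harm}). Section \ref{sec:study} proves it when the energy density is transcendental over the field generated by holomorphic and antiholomorphic functions. Section \ref{sec:alg} treats the algebraic case. The consequences for minimal surfaces are drawn in Section \ref{sec:number}.

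\section{The horizontal projection}\label{sec:proj}

\subsection{Energy and associate families}

Let $(\Sigma,\rmd s^2)$ be a simply connected Riemannian surface and $z$ a conformal coordinate. An isometric immersion $(\varphi,h):\Sigma\to\M^2(c)\times\R^n$ is minimal if and only if $\varphi$ and $h$ are harmonic. For a harmonic map $\varphi$ we set
$$E=2\langle\varphi_z,\varphi_{\bar z}\rangle,\qquad Q=\langle\varphi_z,\varphi_z\rangle .$$
Then $Q$ is holomorphic, $E$ is real analytic and $E\geqslant2|Q|$. The form induced by $\varphi$ is $Q\rmd z^2+E|\rmd z|^2+\bar Q\rmd\bar z^2$. For a minimal immersion,
\begin{equation}\label{eq:metric}
\rmd s^2=(E+2|h_z|^2)|\rmd z|^2,\qquad Q=-\langle h_z,h_z\rangle .
\end{equation}
We call $\varphi$ \emph{degenerate} if $E\equiv2|Q|$. It then has rank at most one, so its image lies in a geodesic \cite{sampson}. A non degenerate map is determined by $(E,Q)$ up to an isometry of $\M^2(c)$.

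\begin{defn}
Two harmonic maps into $\M^2(c)$ are \emph{associate} if they have the same $E$ and the same $|Q|$. Two minimal isometric immersions $(\varphi,h)$ and $(\tilde\varphi,\tilde h)$ are \emph{associate} if $\varphi$ and $\tilde\varphi$ are.
\end{defn}

In this situation $\tilde Q/Q$ is a constant of modulus one, unless both differentials vanish. Moreover $|\tilde h_z|=|h_z|$, so $\tilde h_z$ is the image of $h_z$ by a constant unitary matrix \cite{calabi1}. For $n=1$ we recover the notion of \cite{danieltams,hset}, up to congruence.

It is convenient to set $e=-cE/2$ and $m=-c|Q|$. For a non degenerate map, the Bochner formula (see \cite[Section 2]{hset}) reads
\begin{equation}\label{eq:sinh}
\begin{aligned}
&e=m\cosh\omega,&&\omega_{z\bar z}=m\sinh\omega&&\text{where }Q\neq0,\\
&e=\exp\omega,&&\omega_{z\bar z}=e&&\text{if }Q\equiv0.
\end{aligned}
\end{equation}
Conversely, a solution with $-e/c>|Q|$ comes locally from a harmonic map. We allow $\omega$ to be complex. We may then change the sign of $m$, by replacing $\omega$ with $\omega+i\pi$.

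A function $f$, or the form $f|\rmd z|^2$, has \emph{finite rank} if it is locally a finite sum $\sum a_j\overline{b_j}$ with $a_j$, $b_j$ holomorphic. By \eqref{eq:metric}, the functions $E$ of two minimal isometric immersions of $\Sigma$ differ by a function of finite rank.

\subsection{Harmonic maps with comparable energies}

\begin{ex}\label{ex:cubic}
Let $c<0$, and let $\eps_1\geqslant\eps_2\geqslant\eps_3$ be real numbers. Let $x>\eps_1$ be a function of $\operatorname{Re}z$ such that
$$x_z^2=2(x-\eps_1)(x-\eps_2)(x-\eps_3).$$
For $\{i,j,k\}=\{1,2,3\}$ set
$$e=x-\frac{\eps_j+\eps_k}2,\qquad m=\frac{|\eps_j-\eps_k|}2 .$$
Defining $\omega$ by \eqref{eq:sinh}, we get $\omega_z^2=2(x-\eps_i)$, and the equation for $\omega$ follows by differentiation. This gives three harmonic maps $\varphi_{jk}$ into $\M^2(c)$, with constant $Q$, whose energies differ by constants. If the $\eps_j$ are distinct, no two of them are associate.

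If $\eps_j=\eps_k\neq\eps_i$, then $\varphi_{jk}$ is conformal and induces a metric $g_0$ of curvature $c$. We call $\varphi_{ij}$ and its associate maps \emph{solitons based on $g_0$}. They are indexed, up to association, by the elliptic and hyperbolic one-parameter groups of local isometries of $g_0$. The case $\eps_1>\eps_2=\eps_3$ gives the projection of the parabolic generalized catenoid of \cite{daniel}.
\end{ex}

\begin{thm}\label{thm:harm}
Let $\varphi_i:\Sigma\to\M^2(c_i)$, $i=1,2$, be harmonic maps, with $c_1c_2\neq0$ and $\varphi_1$ non degenerate. Assume that $E_1-E_2$ has finite rank. Then $\varphi_2$ is non degenerate and $c_1=c_2=c$. If $\varphi_1$ and $\varphi_2$ are not associate, then $c<0$ and one of the following holds near a generic point.
\begin{enumerate}
\item[(i)] The two maps are associate to two of the maps $\varphi_{jk}$ of Example \ref{ex:cubic}, with $\eps_1>\eps_2>\eps_3$.
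\item[(ii)] There is a conformal metric $g_0$ of curvature $c$ such that each of the two maps either induces $g_0$ or is a soliton based on $g_0$.
\end{enumerate}
\end{thm}

The proof occupies the next two sections. By analyticity it suffices to work near a generic point.

\section{Study of the equation}\label{sec:study}

\subsection{Complexification and valuations}

We extend real analytic germs at $0$ to holomorphic germs in $(z,w)$, where $w=\bar z$ on $\Sigma$. Let $A$ and $B$ be the fields of meromorphic germs in $z$ alone and in $w$ alone. Let $\cO=A\otimes_\C B$ and let $\kk$ be its fraction field. Functions of finite rank belong to $\cO$. We work in an algebraic closure of the field of meromorphic germs in $(z,w)$. There the kernel of $\partial_w$ is $\overline A$ and that of $\partial_z$ is $\overline B$. Complex conjugation exchanges $z$ and $w$, so every identity has a conjugate.

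For a solution of \eqref{eq:sinh} we write
$$y=\omega_{zw},\quad p=y^2=e^2-m^2,\quad v=\omega_z,\quad\bar v=\omega_w,\quad T=v^2/2 .$$
We also set $l=m_z/m\in A$ and $\bar l=m_w/m\in B$, with $l=\bar l=0$ if $m=0$. Then
\begin{equation}\label{eq:basic}
e_z=le+yv,\qquad T_w=e_z-le,\qquad
e_{zw}=l\bar le+y(l\bar v+\bar lv)+ev\bar v+p .
\end{equation}

Given a valuation, we write $\xi=O(\eta)$, $\xi=o(\eta)$ and $\xi\asymp\eta$ when $\val\xi$ is respectively at least, greater than and equal to $\val\eta$. We write $\xi\sim\eta$ when $\xi-\eta=o(\eta)$. An element is \emph{bounded} if it is $O(1)$.

\begin{lemma}\label{lem:puiseux}
Let $t$ be transcendental over a field $K\supset\C$, and extend the $t$-adic valuation to $\overline{K(t)}$. Let $\partial$ be a $\C$-derivation of $\overline{K(t)}$ taking bounded values on $K$, and let $\theta=\partial t/t$. Then
$$\partial\xi=\theta\,(\val\xi+o(1))\,\xi+O(\xi)\qquad(\xi\neq0).$$
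In particular, if $\theta$ is bounded, then $\partial\xi=O(\xi)$ for all $\xi$. If $\theta$ is unbounded, then $\partial\xi\asymp\theta\xi$ when $\val\xi\neq0$, and $\partial\xi=o(\theta)$ when $\xi$ is bounded; so $\partial\xi\asymp\theta$ never holds.
\end{lemma}

\begin{proof}
Write $\partial=(\partial t)\,\partial/\partial t+\partial'$, and expand $\xi$ as a Puiseux series in $t$ over $\overline K$. The derivation $\partial'$ acts on the coefficients, on which it takes bounded values.
\end{proof}

We use two kinds of valuations of $\overline\kk$.

The ring $\cO$ is the union of the regular Noetherian rings $A_0\otimes B_0$, where $A_0\subset A$ and $B_0\subset B$ are finitely generated fields. The inclusions between these rings are regular morphisms. Hence the localizations of $\cO$ at its height one primes $\fp$ are discrete valuation rings, and $\cO$ is their intersection. The extensions of these valuations to $\overline\kk$ are called \emph{horizontal}. Let $s$ be a uniformizer at $\fp$. A non zero ideal of $\cO$ stable under $\partial_z$ contains $1$, as one sees by differentiating a shortest tensor in it. So $s_z$, and likewise $s_w$, are units. Lemma \ref{lem:puiseux} applies with $t=s$ to both derivations, with $\theta\asymp1/s$.

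Next take a transcendence basis of $B$ over $\C$ and an element $t$ of it. Let $K$ be the field generated over $A$ by the other elements. The resulting $t$-adic valuations of $\overline\kk$ are called \emph{vertical}. If $a_j\in A$ are linearly independent over $\C$ and $b_j\in B$, they satisfy $\val\sum a_jb_j=\min\val b_j$. Every non constant element of $B$ has a vertical zero and a vertical pole. By Lemma \ref{lem:puiseux},
\begin{equation}\label{eq:tame}
\xi_z=O(\xi)\quad\text{for all }\xi
\end{equation}
at a vertical valuation. In particular, if $e\in\overline\kk$, then $v$ and all its $z$-derivatives are bounded there.

\begin{lemma}\label{lem:liouville}
\textup{(a)} An element of $\overline\kk$ that is bounded at all horizontal and vertical valuations belongs to $\overline A$.

\textup{(b)} Let $F$ be a finite extension of $AB_0$, with $B_0\subset B$ finitely generated, and let $\Delta,\Delta'\in\kk$. The elements of $F$ that are $O(\Delta)$ at all horizontal valuations and $O(\Delta')$ at all vertical ones form a finite dimensional space over $A$.
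\end{lemma}

\begin{proof}
(a) The coefficients of the minimal polynomial over $\kk$ lie in $\cO$ and have no vertical pole, so they lie in $A$.

(b) Taking traces against a basis of $F$ and multiplying by a fixed element of $\cO$, we are reduced to elements of $A\otimes B_0$, after enlarging $B_0$. Every divisorial valuation of $B_0$ is induced by a vertical one. So the components in $B_0$ of these elements have poles bounded by a fixed divisor on a normal projective model of $B_0$. They therefore span a finite dimensional space over $\C$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $e$ come from a non degenerate harmonic map, and assume that $e\in\overline\kk$. Then $e$ has a horizontal pole, and $e\sim2s_zs_w/s^2$ at each such pole.
\end{lemma}

\begin{proof}
Choose the coordinate so that $m$ is constant. If $e$ has no horizontal pole, neither has $T_w=e_z$, and hence neither has $T$. Then $T\in\overline A$ by Lemma \ref{lem:liouville}. So $yv=T_w=0$, and $y=v_w$ vanishes, a contradiction.

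At a pole we may assume that $\val\exp\omega=-\gamma<0$. Then $v\sim-\gamma s_z/s$ and $e\sim y=v_w\sim\gamma s_zs_w/s^2$. Thus $\gamma=2$.
\end{proof}

\subsection{The equations of a pair}

We now take $\varphi_1$, $\varphi_2$ as in Theorem \ref{thm:harm}. With $\kappa=c_1/c_2$ we have
$$e_1-\kappa e_2=f\in\cO,$$
and $f$ is real. If $\varphi_2$ were degenerate, then $e_1\in\cO$, contrary to Lemma \ref{lem:pole}. The same lemma shows that
\begin{equation}\label{eq:kappa}
\kappa=1\quad\text{if }e_1\in\overline\kk .
\end{equation}
The energy of a conformal map belongs to $\kk$, since such a map is holomorphic or antiholomorphic. Suppose that both maps are conformal. Then $\kappa=1$ and $(T_1-T_2)_w=f_z$, so $T_1-T_2\in\cO$. Lemma \ref{lem:liouville} gives $T_1-T_2\in A$, that is, $f_z=0$. This holds in every conformal coordinate, so $f=0$ and the maps are associate.

We may thus assume that $m_1=1$ and $m_2=m=\rho(z)\bar\rho(w)$, possibly with $m=0$. We write $x=e_1$ and $l=l_2$. We regard $p_1=x^2-1$ and $p_2=\kappa^{-2}(x-f)^2-m^2$ as polynomials in $x$. If they have the same roots, then $f=0$ and $m=\pm1/\kappa$. In that case \eqref{eq:sinh} forces $\kappa=1$, and the maps are associate. \emph{From now on we assume that $p_1$ and $p_2$ are not proportional.}

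Set $\eta=f_z+l(x-f)$. By \eqref{eq:basic},
\begin{equation}\label{eq:first}
y_1v_1=x_z,\qquad\kappa y_2v_2=x_z-\eta,\qquad(T_1-\kappa T_2)_w=\eta .
\end{equation}
Functions of finite rank have primitives in $w$ of finite rank. So the last identity can be integrated. If $l=0$, then
\begin{equation}\label{eq:g}
T_1-\kappa T_2=g,\qquad g\in\cO,\quad g_w=f_z .
\end{equation}
If $l\neq0$, then $W=(T_1-\kappa T_2)/l$ satisfies
\begin{equation}\label{eq:W}
W_w=x+f_z/l-f,\qquad W_z=T_1+g,\qquad g\in\cO,\quad g_w=(f_z/l-f)_z .
\end{equation}

When $\kappa=1$ we set $D=p_2-p_1$, a non zero polynomial of degree at most one, and $N=e_1p_2-e_2p_1=xD+fp_1$. If moreover $f\neq0$, let $x_*=(f^2+1-m^2)/2f$ and $p_*=x_*^2-1$. Then
\begin{equation}\label{eq:star}
D=-2f(x-x_*),\qquad N=f\,(p_*-(x-x_*)^2).
\end{equation}

Suppose that $\kappa=1$ and $l=0$, and let $S=y_2v_1-y_1v_2$ and $\bar S=y_2\bar v_1-y_1\bar v_2$. From \eqref{eq:first} and \eqref{eq:g} we get
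$$S^2=f_z^2+2gD,\qquad Dv_1=y_2S-y_1f_z,\qquad Dv_2=y_1S-y_2f_z .$$
Together with their conjugates and the last formula of \eqref{eq:basic}, these give
\begin{equation}\label{eq:mixed}
D^2(f_{zw}+D)=NS\bar S+(e_1p_1-e_2p_2)f_zf_w-fy_1y_2(f_z\bar S+f_wS).
\end{equation}

\begin{prop}\label{prop:const}
Assume that $\kappa=1$, $l=0$ and $f$ is constant. Then $c<0$. If $m\neq0$, case \textup{(i)} of Theorem \ref{thm:harm} holds. If $m=0$, then $\varphi_1$ is a soliton based on the metric induced by $\varphi_2$.
\end{prop}

\begin{proof}
Here $g\in A$ and $x_z^2=2gp_1p_2/D$. Also $x_z$ and $x_w$ are non zero, since $y_1\neq0$. Equation \eqref{eq:mixed} reads $D^3=NS\bar S$, so $g\bar g=\Phi(x)$ with $\Phi=D^4/4N^2$. Differentiating in $z$, we get
$$\frac{g_z^2}{g^3}=2\Big(\frac{\Phi'}\Phi\Big)^2\frac{p_1p_2}D .$$
The left side does not depend on $w$, so the right side is a constant rational function of $x$. If $f=0$, then $\Phi'/\Phi=-2/x$, and this is false. So $f\neq0$, and \eqref{eq:star} gives
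$$\frac{\Phi'}\Phi=\frac{4p_*}{(x-x_*)(p_*-(x-x_*)^2)} .$$
The right side above then tends to $0$ at infinity. Hence $p_*=0$ and $g$ is constant.

Thus $x_*$ is a common root of $p_1$ and $p_2$. After a rotation of $z$ we have $x_z=x_w$, and
$$x_zx_w=\frac{p_1p_2S\bar S}{D^2}=\frac{2p_1p_2}{x-x_*}.$$
The right side is twice a monic cubic with real roots, and it is positive at generic points of $\Sigma$. If $c>0$, then $e_i<-|m_i|$, so $x$ is smaller than all the roots, a contradiction. So $c<0$ and $x$ is larger than all the roots. We are in Example \ref{ex:cubic}, and the roots are distinct unless $m=0$.
\end{proof}

\subsection{Transcendental solutions}

\begin{prop}\label{prop:trans}
If $x$ is transcendental over $\kk$, then $\kappa=1$, $l=0$ and $f$ is constant.
\end{prop}

\begin{proof}
We have $m\neq0$, for otherwise $e_2\in\kk$. By \eqref{eq:first},
\begin{equation}\label{eq:quad}
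2(T_1-\kappa T_2)=\frac{x_z^2}{p_1}-\frac{(x_z-\eta)^2}{\kappa p_2},
\end{equation}
and the coefficient of $x_z^2$ is not zero.

\emph{Step 1: $x_z$ and $x_w$ are algebraic over $\kk(x)$.} By conjugation it is enough to consider $q=x_z$. If $l=0$, the claim follows from \eqref{eq:g}. Let $l\neq0$, and suppose that $q$ is transcendental over $\kk(x)$. We expand in powers of $1/q$.

By \eqref{eq:W} and \eqref{eq:quad}, $x_{zz}=O(q^2)$. Applying the last formula of \eqref{eq:basic} to $e_1-\kappa e_2=f$ gives an equation of degree one in each of $q$ and $x_w$. The coefficient of $qx_w$ in it is $\frac12\partial_x\log(p_1/p_2)\neq0$. Hence $\bar v_i=\beta_i+O(1/q)$, with $\beta_i$ algebraic over $\kk(x)$. Then
$$y_i=(\bar v_i)_z=q\,\partial_x\beta_i+O(1),$$
so $\beta_i\in\overline\kk$. The conjugate of \eqref{eq:first} now gives $y_1\beta_1-\kappa y_2\beta_2=f_w+\bar l(x-f)$. But $1$, $x$, $y_1$, $y_2$ are linearly independent over $\overline\kk$. So $\bar l=0$, a contradiction.

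We may therefore apply Lemma \ref{lem:puiseux} to $\overline{\kk(x)}$, with $K=\overline\kk$ and $\partial=\partial_z$. We take either $t=x-x_0$ with $x_0\in\overline\kk$, or $t=1/x$.

\emph{Step 2: $\kappa=1$.} Suppose that $\kappa\neq1$, and take $t=1/x$, so that $\theta=-x_z/x$. If $\theta$ is unbounded, then $T_1\sim T_2\sim\theta^2/2$, so $T_1-\kappa T_2\asymp\theta^2$. This contradicts \eqref{eq:g} if $l=0$. If $l\neq0$, it gives $W_z\asymp\theta^3$, contradicting \eqref{eq:W}. So $\theta$ is bounded at every valuation over $x=\infty$. By conjugation, so is $x_w/x$. Then $y_1=(\omega_1)_{zw}$ is bounded, whereas $y_1\asymp x$.

\emph{Step 3: $l=0$.} Suppose that $l\neq0$. We estimate $x_z$ at every valuation, using $W_z=T_1+g$ and
\begin{equation}\label{eq:lW}
2lW=\frac{D}{p_1p_2}x_z^2+\frac{2\eta x_z-\eta^2}{p_2}.
\end{equation}

(a) \emph{If $x_0$ is not a root of $p_1p_2$, then $x_z=o(1/t)$.} Otherwise $\theta\asymp x_z/t$ and $\theta=O(T_1)$. Lemma \ref{lem:puiseux} shows that $W$ is unbounded and that $W\asymp T_1/\theta\asymp tx_z$. But $t=O(D)$, so \eqref{eq:lW} gives $tx_z^2=O(W)$, a contradiction.

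(b) \emph{If $x_0$ is a root of $p_1p_2$, then $v_1$ and $v_2$ are bounded.} Otherwise $\theta$ is unbounded. So is $T_1$, for if it were bounded, then $W$ and $T_2$ would be too. Then $W=o(T_1)$, whence $v_2\sim\pm v_1$. Now $y_1v_1-y_2v_2=\eta$, and $p_1/p_2$ does not tend to $1$ at $x_0$. So $y_iv_1=O(\eta)$ for $i=1,2$. If $x_0$ is not a common root, one of the $y_i$ is a unit. If it is a common root, then $x_0=\pm1$ and $f=x_0\pm m$, so $\eta=O(t)$, while $y_i\asymp t^{1/2}$. In both cases $v_1$ is bounded, a contradiction.

(c) \emph{At infinity, $x_z=o(x^2)$.} Otherwise $x=O(\theta)$. Since $(\bar v_1)_z\asymp x$, Lemma \ref{lem:puiseux} excludes $\theta\asymp x$, so $x=o(\theta)$. From $T_1\asymp\theta^2$ we get $W\asymp\theta$, and \eqref{eq:lW} gives $D\theta=O(x^2)$. Hence $f=0$, $m^2\neq1$ and $\theta=O(x^2)$.

Let $\sigma=x_z/x=-\theta$ and $\bar\sigma=x_w/x$. As $e_1=e_2=x$, the two equations \eqref{eq:sinh} read
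$$\bar\sigma_z-x=\frac{\sigma\bar\sigma}{p_1}-\frac1x=\frac{m^2(\sigma-l)(\bar\sigma-\bar l)}{p_2}-\frac{m^2}x .$$
Multiplying the second equality by $x^2/\sigma$, we obtain
$$\bar\sigma=-\frac{m^2\bar l}{1-m^2}+(1+o(1))\frac x\sigma .$$
Lemma \ref{lem:puiseux} then gives $\bar\sigma_z\sim-\val(x/\sigma)\,x$, with $\val(x/\sigma)>0$. But the first equality gives $\bar\sigma_z\sim x$. This proves (c).

Let $\Pi\in\overline\kk(x)$ be the mean of the conjugates of $x_z$ over $\overline\kk(x)$. By (a), (b) and (c), $\Pi$ is a polynomial of degree at most one. By (b) and \eqref{eq:first}, $\Pi(\pm1)=0$ and $\Pi(f\pm m)=f_z\pm lm$. So $\Pi=0$ and $lm=0$, a contradiction.

\emph{Step 4: $f$ is constant.} Suppose not. Then $f_zf_w\neq0$, because $f$ is real. Since $m$ is constant, $p_1p_2$ has four simple roots, and $p_*\neq0$. The field $\overline\kk(x,S,\bar S)$ is ramified over at most two finite values of $x$, so it does not contain $y_1y_2$. Hence \eqref{eq:mixed} implies $f_z\bar S+f_wS=0$. Substituting this back and dividing by $D$, we get
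$$D(f_{zw}+D)=-(2x-f)f_zf_w-2gNf_w/f_z .$$
We compare the powers of $x-x_*$, using \eqref{eq:star}. This gives $gf_w=2ff_z$, and then
$$(\log f)_{zw}=0,\qquad(1-m^2)(\log f)_z(\log f)_w=-4fp_*=-\frac{(f^2+1-m^2)^2-4f^2}f .$$
In particular $m^2\neq1$. Let $\Psi(f)$ denote the last expression. Both $f$ and $\Psi(f)$ are products of a function of $z$ and a function of $w$. As $f_zf_w\neq0$, this forces $(f\,\rmd/\rmd f)^2\log\Psi=0$. But $\Psi$ is not a monomial.
\end{proof}

Propositions \ref{prop:const} and \ref{prop:trans} prove Theorem \ref{thm:harm} when $x\notin\overline\kk$.

\section{Algebraic solutions}\label{sec:alg}

In this section $x\in\overline\kk$, so $\kappa=1$ by \eqref{eq:kappa}. The function $g$ of \eqref{eq:g} or \eqref{eq:W} is bounded at vertical valuations, so $g\in A$. If $l=0$, then $f_z=0$. Thus $f$ is constant, and Proposition \ref{prop:const} applies. \emph{From now on $l\neq0$}, that is, $\rho$ is not constant.

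\subsection{Finite type}

\begin{lemma}\label{lem:type}
Let $\omega$ be a non constant solution of $\omega_{zw}=\sinh\omega$ with $\exp\omega\in\overline\kk$. Let $\cR=\overline A[\omega_z,\omega_{zz},\dots]$. Then $\cR$ is finitely generated over $\overline A$, contains $\exp(\pm\omega)$ and is stable under $\partial_w$. At any valuation that is trivial on $\overline A$ and satisfies \eqref{eq:tame}, all elements of $\cR$ are bounded, and
\begin{equation}\label{eq:small}
\omega_z\asymp\sinh\omega,\qquad\omega_w=O(\sinh\omega).
\end{equation}
\end{lemma}

\begin{proof}
We use the recursion of Pinkall and Sterling \cite{ps} in the following form. Define $J=\sum_{n\geqslant1}J_n\zeta^n$ and $I=\sum_{n\geqslant0}I_n\zeta^n$, with $I_0=-1$, by
$$J=\zeta(J_{zz}-\omega_zI),\qquad I^2=1+J_z^2-J^2/\zeta .$$
For $n\geqslant1$, $J_n$ and $I_n$ are polynomials without constant term in $\omega_z,\omega_{zz},\dots$. Moreover $J_n-\partial_z^{2n-1}\omega$ only involves derivatives of lower order. Differentiating gives $I_z=\omega_zJ_z$.

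Set $\mathsf a=J_w-\zeta(J_z\cosh\omega-I\sinh\omega)$ and $\mathsf b=I_w-J\sinh\omega$. We find
$$\mathsf a_z=J_{zw}-J\cosh\omega,\qquad\mathsf a=\zeta(\mathsf a_{zz}-\omega_z\mathsf b),\qquad I\mathsf b=J_z\mathsf a_z-J\mathsf a/\zeta .$$
By induction on the order in $\zeta$, $\mathsf a=\mathsf b=0$. In particular $(J_n)_{zw}=J_n\cosh\omega$.

Suppose that $J_n$ has a horizontal pole of order $\mu$. Then $\cosh\omega\sim\mu(\mu+1)s_zs_w/s^2$, so it is a pole of $\cosh\omega$, and $\mu=1$ by Lemma \ref{lem:pole}. The $J_n$ are bounded at vertical valuations. They all lie in one field $AB_0(\exp\omega)$, finite over $AB_0$. By Lemma \ref{lem:liouville} there is a relation $\sum_{n=1}^Mc_nJ_n=0$ with $c_n\in A$ and $c_M=1$. This shows that $\cR$ is finitely generated. We take $M$ minimal; then $M\geqslant2$. Set $J_0=0$ and
$$j=\sum c_nJ_{n-1},\qquad j^*=\sum c_n(J_{n-1})_z,\qquad\iota=\sum c_nI_{n-1}.$$
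We have $j^*_w=j\cosh\omega$ and $\iota_w=j\sinh\omega$. The $w$-derivative of the relation is $j^*\cosh\omega=\iota\sinh\omega$. It follows that $\lambda=\iota\cosh\omega-j^*\sinh\omega$ satisfies $\lambda_w=0$, and that
$$j^*=\lambda\sinh\omega,\qquad\iota=\lambda\cosh\omega,\qquad j=\lambda\omega_w .$$
By minimality $j\neq0$, so $\lambda$ is a non zero element of $\overline A$. Hence $\exp(\pm\omega)$ and $\omega_w$ lie in $\cR$, and $\cR$ is stable under $\partial_w$.

Under \eqref{eq:tame}, $\omega_z$ is bounded and its $z$-derivatives are $O(\omega_z)$. So $\cR$ is bounded, and $\sinh\omega$ and $\omega_w$ are $O(\omega_z)$. Finally, if $\sinh\omega=o(1)$, then $\omega_z\asymp(\sinh\omega)_z=O(\sinh\omega)$.
\end{proof}

The lemma applies to $\omega_1$. It also applies to $\omega_2$, in the coordinates $\int\rho\,\rmd z$ and $\int\bar\rho\,\rmd w$.

\subsection{The difference of the energies}

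\begin{prop}\label{prop:u}
The signs of $m_1$ and $m_2$ can be chosen so that $e_1-m_1=e_2-m_2$.
\end{prop}

\begin{proof}
Since $g\in A$, \eqref{eq:W} gives $(f_z/l-f)_z=0$, that is, $f\in B+\rho B$. As $f$ is real,
$$f=a+b\rho+\bar b\bar\rho+d\rho\bar\rho$$
with $a,d\in\R$ and $b\in\C$. Then $W_w=x-a-\bar b\bar\rho$ and, by conjugation, $\bar W_z=x-a-b\rho$.

We first prove that $b=0$. At a horizontal valuation where $x$ is bounded, $W$ and $\bar W$ are bounded. At a pole of $x$, Lemma \ref{lem:pole} gives $W\sim-2s_z/s$ and $\bar W\sim-2s_w/s$. Let $\vartheta=-\frac12\Tr W$ and $\bar\vartheta=-\frac12\Tr\bar W$, where the traces go from $\kk(x,W,\bar W)$ to $\kk$. For each height one prime $\fp$ there is then an integer $n_\fp\geqslant0$ such that
$$\vartheta-n_\fp s_z/s\in\cO_\fp,\qquad\bar\vartheta-n_\fp s_w/s\in\cO_\fp .$$
A high power $\Delta_0$ of a denominator of $\vartheta$ satisfies $\val_\fp\Delta_0\geqslant n_\fp$ for all $\fp$. The operator $\nabla=\partial_z-\vartheta$ preserves these conditions, and $\nabla\xi=O(\xi)$ at vertical valuations. By Lemma \ref{lem:liouville}, the elements $\nabla^j\Delta_0$ span a finite dimensional space over $A$, which is stable under $\nabla$.

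Let $\nu$ be its dimension, and let $\Delta\neq0$ be the Wronskian in $w$ of a basis. Then $\Delta_z/\Delta-\nu\vartheta\in A$. In particular $\val_\fp\Delta=\nu n_\fp$, so $\Delta_w/\Delta-\nu\bar\vartheta$ has no horizontal pole. By the conjugate of Lemma \ref{lem:liouville}(a), it belongs to $B$. Hence $\vartheta_w=\bar\vartheta_z$. Since $W_w-\bar W_z=b\rho-\bar b\bar\rho$, we get $b=0$.

We now have $\cosh\omega_1-a=\rho\bar\rho\,(\cosh\omega_2+d)$. At a vertical zero of $\bar\rho$, Lemma \ref{lem:type} gives $\cosh\omega_1-a=o(1)$. By \eqref{eq:tame}, $v_1\sinh\omega_1=o(1)$, and by \eqref{eq:small}, $\sinh\omega_1=o(1)$. So $a=\pm1$. In the same way, a vertical pole of $\bar\rho$ gives $d=\pm1$.
\end{proof}

We set $u=e_1-m_1=e_2-m_2$. Our aim is to prove that $(\log u)_{zw}=u$. Reality will not be used again until Section \ref{sec:real}. The functions $u$ and $m_i$ are coefficients of $\rmd z\,\rmd w$. So, replacing $z$ by $-z$ if necessary, we may assume that $m_1=1$ and $m_2=\rho(z)r(w)$, with $\rho$ and $r$ non constant.

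\subsection{Expansion at a zero of $r$}

Let a prime denote the derivation $r^{-1}\partial_w$, and set
$$X=u/r=\rho(\cosh\omega_2-1),\qquad\sigma=X_z/X,\qquad Y=X'/X,\qquad G=(\omega_2')^2/2 .$$
In terms of $u=m_i(\cosh\omega_i-1)$, equation \eqref{eq:sinh} becomes
$$(\log u)_{zw}=u+2m_i-\frac{m_i\,(u_z/u-l_i)(u_w/u-\bar l_i)}{u+2m_i}.$$
For $i=1$ this reads
\begin{equation}\label{eq:F1}
\sigma r'-4+r(2Y_z+\sigma Y-4X)+r^2X(Y_z-X)=0 .
\end{equation}
For $i=2$ we use instead $(\omega_2')_z=\rho\sinh\omega_2$, which gives
\begin{equation}\label{eq:F2}
G_z=XY,\qquad XY^2=2G(X+2\rho).
\end{equation}

\begin{lemma}\label{lem:taylor}
There is a field $L\supset\overline A$, algebraically closed and equipped with $\partial_z$, with the following property. The functions $X$, $G$, $r$ lie in an $\overline A$-algebra that embeds in $L[[t]]$, compatibly with $\partial_z$, so that the prime becomes $\partial_t$, $X(0)\neq0$ and $r(0)=0$.
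\end{lemma}

\begin{proof}
Let $\cR_2$ be the ring of Lemma \ref{lem:type} for $\omega_2$, and let $\cB=\cR_2[r]$. This ring is bounded at a vertical zero of $r$, so $r$ is not invertible in it. Let $\fq$ be a prime minimal over $r$. It has height one. Let $K$ be the field generated over $\overline A$ by lifts of a transcendence basis of $\cB/\fq$. Then $\cB$ is algebraic over $K(r)$. Choose a valuation of $\overline{K(r)}$ centered at $\fq$; it extends the $r$-adic one. By \eqref{eq:F1}, $\overline{K(r)}$ is stable under both derivations. Lemma \ref{lem:puiseux} gives \eqref{eq:tame}, since $r_z=0$.

By \eqref{eq:small}, the functions
$$Y=\frac{\omega_2'\sinh\omega_2}{\cosh\omega_2-1},\qquad r'+rY=\frac{u_w}u=\frac{(\omega_1)_w\sinh\omega_1}{\cosh\omega_1-1}$$
are bounded. So $r'$ is bounded, and \eqref{eq:F1} shows that $\sigma$ and $r'$ are units. Now apply Lemma \ref{lem:puiseux} to the derivation $\xi\mapsto\xi'$, for which $\theta=r'/r$ is unbounded. Since $X'=O(X)$, $X$ is a unit. By \eqref{eq:F1} again, $r'\in\cB_\fq$. So $\cB_\fq$ is stable under both derivations, and $\fq$ is stable under $\partial_z$.

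Let $L$ be an algebraic closure of the residue field of $\cB_\fq$. We map $\xi\in\cB_\fq$ to $\sum(\xi^{(n)}\bmod\fq)\,t^n/n!$. The kernel is a prime ideal that does not contain $r$. As $\cB_\fq$ has dimension one, the kernel is zero.
\end{proof}

Let $\ell$ be the field of constants of $L$. We now study \eqref{eq:F1} and \eqref{eq:F2} in $L[[t]]$, with $\rho\in L\setminus\{0\}$ and $r\in t\ell[[t]]$. The subscript $n$ denotes the coefficient of $t^n$. For $\mu,\nu\in\ell\setminus\{0\}$ the system is invariant under the scalings
\begin{equation}\label{eq:scale}
(z,t,G)\mapsto(\mu z,t/\mu,\mu^2G),\qquad(t,r,X,\rho,G)\mapsto(\nu t,\nu r,X/\nu,\rho/\nu,G/\nu^2).
\end{equation}

At order $0$, \eqref{eq:F1} gives $\sigma_0r_1=4$. So $\sigma_0$ is a non zero constant, and we normalize $\sigma_0=3$. Then $X_0=U^3$, where $U_z=U$; thus $U$ is transcendental over $\ell$. At order $1$, \eqref{eq:F1} gives $3(Y_0)_z+3Y_0-4X_0=-6r_2/r_1$. Hence there are $\alpha,\beta,\gamma\in\ell$ such that $r_2=-\alpha r_1/2$ and
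\begin{equation}\label{eq:data}
Y_0=\frac{U^3}3+\alpha+\frac\beta U,\qquad G_0=\frac{U^6}{18}+\frac{\alpha U^3}3+\frac{\beta U^2}2+\gamma,\qquad2\rho=\frac{X_0Y_0^2}{2G_0}-X_0 .
\end{equation}

\begin{lemma}\label{lem:unique}
A formal solution is determined by $U$, $\alpha$, $\beta$, $\gamma$. If $\beta\neq0$, then $\alpha=0$ and $\beta^3=-3\gamma^2$.
\end{lemma}

\begin{proof}
Let $n\geqslant1$. Consider two solutions with the same data, for which $Y$ and $G$ agree modulo $t^n$ and $r$ agrees modulo $t^{n+2}$. Let $\chi$ and $\Gamma$ be the differences of the coefficients $Y_n$ and $G_n$. Equation \eqref{eq:F1} at order $n+1$ shows that $(2n+3)\chi_z+3(n+1)\chi$ is a non zero constant multiple of the difference of the coefficients $r_{n+2}$. So $\chi=C+\chi_1$, where $C\in\ell$ and
$$(\chi_1)_z=-\tau\chi_1,\qquad\tau=\frac{3(n+1)}{2n+3}\in(1,2).$$
Equations \eqref{eq:F2} give $\Gamma_z=X_0\chi$ and $2G_0\chi=Y_0\Gamma$. Hence, for some $C'\in\ell$,
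$$2G_0(C+\chi_1)=Y_0\Big(\frac{CX_0}3+\frac{X_0\chi_1}{3-\tau}+C'\Big).$$
If $\chi_1\neq0$, then $\chi_1\notin\ell(U)$, so $2G_0=X_0Y_0/(3-\tau)$. The coefficient of $U^6$ rules this out. If $C\neq0$, the coefficients of $U^2$ and $U^3$ give $\beta=0$ and $C'=C\alpha$. Then $2G_0=Y_0^2$, that is, $\rho=0$. So $\chi=\Gamma=0$, and uniqueness follows by induction.

At order $2$, \eqref{eq:F1} says that
$$\tfrac52(Y_1)_z+3Y_1-U^6-\tfrac72\alpha U^3-\tfrac{14}3\beta U^2-\tfrac12\alpha\beta U^{-1}-\beta^2U^{-2}$$
is constant. At order $1$, \eqref{eq:F2} gives
\begin{equation}\label{eq:order1}
(G_1)_z=X_0(Y_1+Y_0^2),\qquad G_0\,(Y_0^2+2Y_1-2G_0)=Y_0G_1 .
\end{equation}
As above, these exclude from $Y_1$ a solution of $\chi_z=-\frac65\chi$. So, for some $C,C'\in\ell$,
\begin{align*}
Y_1&=\tfrac1{18}U^6+\tfrac13\alpha U^3+\tfrac7{12}\beta U^2+C+\alpha\beta U^{-1}-\tfrac12\beta^2U^{-2},\\
G_1&=\tfrac1{54}U^9+\tfrac16\alpha U^6+\tfrac14\beta U^5+\tfrac13(C+\alpha^2)U^3+\tfrac32\alpha\beta U^2+\tfrac12\beta^2U+C',\\
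Y_0^2+2Y_1-2G_0&=\tfrac19U^6+\tfrac23\alpha U^3+\tfrac56\beta U^2+2C+\alpha^2-2\gamma+4\alpha\beta U^{-1}.
\end{align*}
In the second equation of \eqref{eq:order1}, the coefficient of $U^5$ gives $\frac56\alpha\beta=\frac{11}{12}\alpha\beta$. So $\alpha=0$ if $\beta\neq0$. The coefficient of $U^2$ then gives $C=\gamma/4$. The constant term gives $\gamma(2C-2\gamma)=\beta^3/2$, that is, $\beta^3=-3\gamma^2$.
\end{proof}

\emph{The case $\beta=0$.} Let $Z=U^3$ and $q=Z^2/6+\alpha Z+3\gamma$, so that $\rho=3(\alpha^2-2\gamma)Z/4q$. Let $V\in t\ell[[t]]$ solve $V'=1/6+\alpha V+3\gamma V^2$, and set
$$X=\frac{6ZV'}{(1-ZV)^2},\qquad G=\frac{2qV'}{(1-ZV)^2},\qquad r=\frac{4V}{3V'} .$$
With $\psi=Z/6+\alpha(1+ZV)/2+3\gamma V$ we have
$$Y=\frac{2\psi}{1-ZV},\qquad X+2\rho=\frac{6Z\psi^2}{q(1-ZV)^2},\qquad Y_z=X .$$
Equations \eqref{eq:F1} and \eqref{eq:F2} follow by substitution, and the data at $t=0$ are \eqref{eq:data}. By Lemma \ref{lem:unique}, this is our solution. Hence $Y_z=X$, that is,
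\begin{equation}\label{eq:liou}
(\log u)_{zw}=u .
\end{equation}

\emph{The case $\beta\neq0$.} The second scaling in \eqref{eq:scale} gives $U$, $\beta$, $\gamma$ the weights $1$, $4$, $6$. So, by Lemma \ref{lem:unique}, all solutions with $\beta\neq0$ are equivalent. It is enough to exhibit one.

\begin{ex}[An octahedral solution]\label{ex:oct}
For functions $U(z)$ and $V(w)$ let
$$b_1=U+V,\qquad b_2=1-UV,\qquad b_3=i(1+UV),\qquad\Omega=b_1^2b_2^2+b_2^2b_3^2+b_3^2b_1^2 .$$
For $\{i,j,k\}=\{1,2,3\}$ set
$$u=\frac{24\,b_1^2b_2^2b_3^2}{\Omega^2}\,U_zV_w,\qquad m_i=-\frac{3\,U_zV_w}{b_j^2+b_k^2}.$$
Thus $m_1=3U_zV_w/4UV$ and $m_2=3U_zV_w/(1-U^2)(1-V^2)$. We have
\begin{equation}\label{eq:PR}
1+\frac u{m_i}=1-\frac{8P_iR_i}{(P_i+R_i)^2},\qquad P_i=b_j^2b_k^2,\quad R_i=b_i^2(b_j^2+b_k^2).
\end{equation}
Take $U=\exp z$ and $V=\exp(4w/3)$, so that $m_1=1$. For $i=1$, \eqref{eq:PR} is $\cosh\omega_1$, where
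$$\tanh\frac{\omega_1}4=\frac{2i\sqrt{UV}\,(U+V)}{1-U^2V^2}.$$
This is an instance of Hirota's solution \cite{hirota} of $\omega_{zw}=\sinh\omega$,
$$\tanh\frac\omega4=\frac{B_1+B_2}{1+\big(\frac{k_1-k_2}{k_1+k_2}\big)^2B_1B_2},\qquad B_j=C_j\exp(k_jz+w/k_j),$$
with $k_1=3/2$, $k_2=1/2$ and $C_1=C_2=2i$. The map $\zeta\mapsto(1+\zeta)/(1-\zeta)$, applied to both $U$ and $V$, preserves $u$ and exchanges $m_1$ and $m_2$. So $e_i=u+m_i$ solves \eqref{eq:sinh} for $i=1,2$.

Take $\rho=U/(1-U^2)$ and $r=4V/(1-V^2)$, and expand at $V=0$. We get $X_0=-8U^3$ and $3Y_0=-8U^3+2/U$. This is a formal solution with $\beta\neq0$.
\end{ex}

\subsection{End of the proof of Theorem \ref{thm:harm}}\label{sec:real}

Suppose that $\beta\neq0$. Then $u$, $m_1$, $m_2$ are given by Example \ref{ex:oct} for some $U\in L$ and $V\in\ell[[t]]$. Moreover $U_z=\mu U$, $\rho=CU/(1-U^2)$ and $r=4V/C(1-V^2)$, with $\mu,C\in\ell$. It follows that $(\rho_z/\rho)^2=\mu^2(1+4\rho^2/C^2)$. The fields $A$ and $\ell$ are linearly disjoint over $\C$, so $\mu,C\in\C$. Thus $U$ is algebraic over $\C(\rho)$ and $V$ is algebraic over $\C(r)$. The embedding of Lemma \ref{lem:taylor} is injective, so the formulas of Example \ref{ex:oct} hold for actual holomorphic functions $U(z)$ and $V(w)$ near a generic point.

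The forms $m_1$ and $m_2$ are real on $\Sigma$. So $\rmd V/V$ and $\rmd V/(1-V^2)$ are constant multiples of $\rmd\bar U/\bar U$ and $\rmd\bar U/(1-\bar U^2)$ respectively. Hence $V$ is a constant times a power of $\bar U$, and $V-V^{-1}$ is proportional to $\bar U-\bar U^{-1}$. This leaves $V=\pm\bar U^{\pm1}$.

In each case the $b_j^2$ are real after multiplication by a common factor, which does not affect \eqref{eq:PR}. If $V=-1/\bar U$, they can be taken non negative, so $P_1R_1\geqslant0$. In the three other cases we can arrange that one of them, say $b_k^2$, is non negative, that the two others are non positive, and that their sum, a multiple of $(U-V)^2$, is non negative. We then choose $i\in\{1,2\}$ different from $k$, and we get $P_i\leqslant0$ and $R_i\leqslant0$. In all cases \eqref{eq:PR} gives $|e_i|\leqslant|m_i|$ for some $i\in\{1,2\}$. This is impossible, since $\varphi_i$ is non degenerate.

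Hence $\beta=0$, and \eqref{eq:liou} holds. Since $|e_i|>|m_i|$ at generic points, $u$ has the sign of $-c$. So $g_0=-(2u/c)|\rmd z|^2$ is a metric of curvature $c$. It is locally induced by a conformal map $\varphi_0$ into $\M^2(c)$. Proposition \ref{prop:const} applies to the pair $(\varphi_i,\varphi_0)$, in a coordinate where $m_i$ is constant. It shows that $c<0$ and that $\varphi_i$ is a soliton based on $g_0$, for $i=1,2$. This is case (ii). \qed

\section{The number of associate families}\label{sec:number}

Let $c<0$. We say that $\Sigma$ is of \emph{hyperbolic type} if, on some open set, $\rmd s^2-g_0$ has finite rank for a conformal metric $g_0$ of curvature $c$.

\begin{thm}\label{thm:main}
Let $c\neq0$ and $n\geqslant1$. Let $\Sigma$ be a simply connected Riemannian surface admitting a minimal isometric immersion into $\M^2(c)\times\R^n$ whose horizontal projection does not lie in a geodesic.
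\begin{enumerate}
\item $\Sigma$ has no minimal isometric immersion into a Euclidean space, nor into $\M^2(c')\times\R^{n'}$ for any $c'\neq c$ and any $n'$.
\item If $c>0$, all minimal isometric immersions of $\Sigma$ into $\M^2(c)\times\R^n$ are associate.
\item If $c<0$ and $\Sigma$ is not of hyperbolic type, they form at most three associate families. If there are several, their horizontal projections are locally associate to maps of Example \ref{ex:cubic} with $\eps_1>\eps_2>\eps_3$.
\item If $c<0$ and $\Sigma$ is of hyperbolic type, each horizontal projection locally induces $g_0$ or is a soliton based on $g_0$.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, every continuous one-parameter family of such immersions consists of associate immersions.
\end{thm}

\begin{proof}
Let $\varphi_1$ be the given projection. A minimal isometric immersion into a Euclidean space would make $E_1$ of finite rank, contrary to Lemma \ref{lem:pole}. The rest of (1), as well as (2), follows from \eqref{eq:metric} and Theorem \ref{thm:harm}.

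For (3), let $\varphi_2$ be a projection that is not associate to $\varphi_1$. Case (ii) of Theorem \ref{thm:harm} would make $\Sigma$ of hyperbolic type, so case (i) holds. In a coordinate where $m_1=1$, the function $x=e_1$ satisfies $|x_z|^2=2(x^2-1)(x-\eps)$, and the constant $\eps$ is determined by $\varphi_1$. The map $\varphi_2$ corresponds to one of the pairs of roots $\{\eps,1\}$ and $\{\eps,-1\}$. So there are at most two further families.

For (4), apply Theorem \ref{thm:harm} to a projection and to a conformal map inducing $g_0$. Finally, along a continuous family the pair $(E,|Q|)$ varies continuously. In cases (2) and (3) it takes finitely many values, so it is constant.
\end{proof}

\begin{ex}\label{ex:three}
In Example \ref{ex:cubic} take $\eps_1>\eps_2>\eps_3$, and let
\begin{equation}\label{eq:three}
\rmd s^2=-\frac2c(x-\eps_3)|\rmd z|^2 .
\end{equation}
The difference between $\rmd s^2$ and the form induced by $\varphi_{jk}$ has constant coefficients. It is positive semidefinite, because $(\eps_j+\eps_k)/2-\eps_3\geqslant|\eps_j-\eps_k|/2$. It has rank one for $\varphi_{13}$ and $\varphi_{23}$, and rank two for $\varphi_{12}$. So it is induced by a linear map $h_{jk}$ into $\R$ or $\R^2$, and $(\varphi_{jk},h_{jk})$ is a minimal isometric immersion. These three maps are neither conformal nor solitons, so by Theorem \ref{thm:main}(4) the metric is not of hyperbolic type. It has exactly three associate families in $\M^2(c)\times\R^n$ for each $n\geqslant2$, and exactly two for $n=1$.
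\end{ex}

\begin{cor}\label{cor:one}
A simply connected Riemannian surface of non constant curvature has at most one associate family of minimal isometric immersions into $\s^2\times\R$, and at most two into $\h^2\times\R$. If it has two, its metric has the form \eqref{eq:three} near a generic point.
\end{cor}

\begin{proof}
A minimal surface lying over a geodesic is flat, so the projections are non degenerate. The case $c>0$ is Theorem \ref{thm:main}(2). Let $c<0$. For $n=1$, \eqref{eq:metric} reads $\rmd s^2=-(2/c)(e+m)|\rmd z|^2$, with $m\geqslant0$.

In case (i) of Theorem \ref{thm:harm} we have $e+m=x-\min(\eps_j,\eps_k)$. So the only possible pair is $\varphi_{13}$, $\varphi_{23}$. In case (ii), write $g_0=-(2u/c)|\rmd z|^2$. Each map has $e+m=u$ or $e+m=u+2m$. If $\rmd s^2\neq g_0$, both maps have $e=u+m$ with the same $m$, so they are associate.
\end{proof}

\begin{rem}
In particular, the pairs of non constant curvature found by Sa Earp \cite{saearp} have metrics of the form \eqref{eq:three}. Example \ref{ex:three} shows that these metrics acquire a third family in codimension two. The exception of hyperbolic type cannot be removed from Theorem \ref{thm:main}(3), since $g_0$ itself has a two-parameter set of associate families, already for $n=1$ \cite{daniel}.
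\end{rem}

\begin{rem}
Our argument uses the fact that each immersion involves only one solution of the sinh-Gordon equation. It does not settle the analogous classification for minimal surfaces in $\s^2\times\s^2$ and $\h^2\times\h^2$. Nor does it treat surfaces of non zero constant mean curvature in $\M^2(c)\times\R$; for those of constant intrinsic curvature, see \cite{ddv}.
\end{rem}

\end{document}
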